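\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rr}{{\bf r}}
\newcommand{\RR}{{\bf R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}

\begin{document}

\title{The polarization energy of the hard-sphere Fermi gas vanishes at close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two bounds on the energy $W$ per particle needed to polarize a
spin-1/2 Fermi gas of hard spheres, with the core acting in all spin
channels. Both concern the exact ground state in the thermodynamic limit.
First, $W>0$ for all $k_Fa\le 3/4$, which excludes saturated ferromagnetism
in an explicit range. Second, $W\le C(\hbar^2/ma^2)\,\delta^{3/5}$, where
$\delta$ is the relative excess of the volume over close packing. The
polarized state therefore becomes degenerate with the unpolarized one at or
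before close packing, and any fixed magnetic field polarizes the gas
completely in that limit. The same bound holds for the difference between
the Fermi and Bose energies. Whether $W$ reaches zero strictly before close
packing is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold Fermi gases have made it possible to test whether short-range
repulsion alone can magnetize a Fermi system, as the Stoner model
predicts~\cite{Stoner}. Signatures of a transition were reported in
$^6$Li~\cite{Jo,Valtolina}, but molecule formation competes with the
magnetic instability~\cite{Sanner}. Hard spheres of diameter $a$ have no
bound states, and so they offer a setting in which the question concerns a
true ground state.

The predictions for this model disagree. Let $x=k_Fa$, with $k_F$ the Fermi
momentum of the unpolarized gas. If only opposite spins interact, fixed-node
Monte Carlo places the transition at
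$x\approx0.8$--$0.9$~\cite{Pilati,Chang}. Arias de Saavedra, Mazzanti,
Boronat and Polls~\cite{Arias} observed that the core between equal spins
matters at such densities. With that core included, their Fermi hypernetted
chain (FHNC) calculation finds that the polarized state catches up with the
unpolarized one at $x\approx1.8$. For the same Hamiltonian, the more recent
third-order calculation of Pera, Casulleras and Boronat~\cite{Pera} gives no
transition at any $x$. Neither method controls the difference between the
two exact energies. Rigorous low-density expansions~\cite{LSS,GHNS} imply
that the polarization tends to zero as $x\to0$, but their constants are
unspecified and they give no numerical range of $x$.

At high density, the exchange theory of quantum
solids~\cite{Thouless,Delrieu,Roger} suggests very small magnetic energies.
That theory takes a crystal with rare tunneling events as its starting
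point. Approximate equations of state likewise assume that the second-order
pole of the energy at close packing has the same coefficient for bosons and
fermions~\cite{Solis}. We know of no proof of either statement in the
thermodynamic limit.

In this work we prove that the polarized and unpolarized energies do meet,
at the latest in the limit of close packing. Their absolute difference tends
to zero at a power rate, and so does their distance from the Bose energy. No
crystalline order or nodal surface is assumed. We also prove that the two
energies cannot meet for $x\le3/4$. These results do not confirm or refute
the value $1.8$.

\section{Models}

We set $\hbar^2/2m=1$ and consider the Hamiltonian of Ref.~\cite{Arias},
\begin{equation}
H=-\sum_{j=1}^N\nabla_j^2+\sum_{i<j}V(r_{ij}),
\label{H}
\end{equation}
where $V=+\infty$ for $r\le a$ and $V=0$ otherwise, for all pairs. The
centers $\RR=(\rr_1,\dots,\rr_N)$ lie in an open cube $\Lambda$ of side $L$.
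The energy is thus $\int|\nabla\Psi|^2$, with Dirichlet conditions on
\[
\Omega=\{\RR\in\Lambda^N:\ r_{ij}>a\ \text{for all } i\ne j\}.
\]
We write $E(N_\uparrow,N_\downarrow,L)$ for its minimum over normalized
functions that are antisymmetric within each species. The density $\rho$
stays below $\rho_{\rm cp}=\sqrt2/a^3$, which corresponds to
$x_{\rm cp}=(3\sqrt2\pi^2)^{1/3}\approx3.47$. We use
\[
k_F=(3\pi^2\rho)^{1/3},\qquad k_P=(6\pi^2\rho)^{1/3},\qquad
\delta=\rho_{\rm cp}/\rho-1 .
\]

Boxes separated by corridors of width $a$ do not interact. By the standard
argument based on this fact~\cite{Ruelle}, the energy density
$\cE(\rho_\uparrow,\rho_\downarrow)=\lim E/L^3$ exists, is convex, and obeys
\begin{equation}
E(N_\uparrow,N_\downarrow,L)\ge (L+a)^3\,
\cE\!\left(\frac{N_\uparrow}{(L+a)^3},\frac{N_\downarrow}{(L+a)^3}\right).
\label{corridor}
\end{equation}
Let $e(\rho,\Delta)=\cE/\rho$ be the energy per particle at polarization
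$\Delta=(\rho_\uparrow-\rho_\downarrow)/\rho$. It is even and convex in
$\Delta$, hence nondecreasing on $[0,1]$. The energy per particle $e_B$ of
hard-sphere bosons is the minimum without any symmetry requirement, so
\begin{equation}
e_B(\rho)\le e(\rho,0)\le e(\rho,\Delta)\le e(\rho,1).
\label{order}
\end{equation}
We define the polarization energy and the saturation field by
\begin{equation}
W=e(\rho,1)-e(\rho,0),\qquad
h_s=\lim_{\Delta\to1^-}\frac{e(\rho,1)-e(\rho,\Delta)}{1-\Delta}.
\end{equation}
The exact energies never cross, because a state with $\Delta=0$ may consist
of two polarized domains. The criterion of Ref.~\cite{Arias} for the
ferromagnetic phase therefore reads $W=0$. In a field $h>0$, the equilibrium
polarization $\Delta(h)$ is a minimizer of $e-h\Delta$.

Both proofs use the following identity. Let $\Psi$ be normalized, and let
$G(\RR)$ be a unit vector in a real Hilbert space, locally Lipschitz in
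$\RR$ with bounded derivative. Since $\langle G,\nabla_jG\rangle=0$,
\begin{equation}
\sum_j\int\|\nabla_j(\Psi G)\|^2
=\int|\nabla\Psi|^2+\int|\Psi|^2\sum_j\|\nabla_jG\|^2 .
\label{mult}
\end{equation}
We shall estimate the last term configuration by configuration, so that the
correlations in $\Psi$ need not be known.

\section{Results}

We begin on the low-density side. Let $r_s=(3/4\pi\rho)^{1/3}$, assume
$r_s>a$, and let $q$ be the smallest positive solution of
\begin{equation}
\tan[q(r_s-a)]=qr_s .
\label{WS}
\end{equation}
Our first result is
\begin{equation}
h_s\ \ge\ \tfrac12k_P^2-q^2 .
\label{res1}
\end{equation}
Equation~(\ref{WS}) says that $a/r_s=1-\arctan(qr_s)/(qr_s)$, which
increases with $qr_s$. Put $z=k_Pr_s/\sqrt2=(9\pi/2)^{1/3}/\sqrt2$, so that
$k_Fr_s=2^{1/6}z$. Numerically $z\approx1.709776$ and
$\arctan z\approx1.041575$. The right-hand side of Eq.~(\ref{res1}) is
positive when $qr_s<z$, and therefore
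\begin{equation}
W>0\qquad\text{for}\qquad x<2^{1/6}(z-\arctan z)\approx0.75003 .
\label{threequarters}
\end{equation}

To prove Eq.~(\ref{res1}) we test the polarized state against spin flips, as
was done for other models in Refs.~\cite{SKA,Cui}. We describe the flipped
particles by a nearest-neighbor factor of Dyson's type~\cite{Dyson} with the
Wigner--Seitz profile~\cite{WignerSeitz},
\[
f(r)=\frac{r_s\sin[q(r-a)]}{r\sin[q(r_s-a)]}\qquad(a\le r\le r_s),
\]
continued by $0$ for $r<a$ and by $1$ for $r>r_s$. On $(a,r_s)$ one has
$-(r^2f')'=q^2r^2f>0$, and $f'(r_s)=0$. Hence $f$ increases from $0$ to $1$.
The function $U=f'^2+q^2(1-f^2)$ is then nonnegative, and an integration by
parts gives $\int U\,d^3r=q^2/\rho$.

Take any configuration of $N_\uparrow\le\rho L^3$ up spins. Let
$t(\rr)=\min_j|\rr-\rr_j|$ and $\Phi(\rr)=f(t(\rr))$. Since
$U(t(\rr))\le\sum_jU(|\rr-\rr_j|)$, the integral of $U(t)$ over $\Lambda$ is
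at most $q^2L^3$. This is the first of the two bounds
\begin{equation}
\int_\Lambda|\nabla\Phi|^2\le q^2\int_\Lambda\Phi^2,\qquad
\int_\Lambda\Phi^2\ge c_0L^3 .
\label{Phi}
\end{equation}
For the second, discard the balls of radius $r_1=(a+r_s)/2$ around the
particles. This gives $c_0=f(r_1)^2(1-r_1^3/r_s^3)>0$.

Now place cubes of side $\ell$ on a grid of period $\ell+a$, and keep those
contained in $\Lambda$. Let $\chi_\alpha$ be the normalized Dirichlet ground
state of cube $\alpha$, and let $n_\alpha=\int\chi_\alpha^2\Phi^2\le1$. For
$0<p<1$ define a unit vector in the Fock space of the down spins,
\[
G(\RR)=\prod_\alpha\left[\sqrt{1-pn_\alpha}
+\sqrt p\,c_\downarrow^\dagger(\chi_\alpha\Phi)\right]|0\rangle ,
\]
with the factors in a fixed order. If $\Psi$ is a ground state of the up
spins alone, every component of $\Psi G$ has the required antisymmetry and
satisfies all the hard-core conditions.

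Because the cubes are disjoint, norms are those of a tensor product of the
unit vectors $(\sqrt{1-pn_\alpha},\sqrt p\,\chi_\alpha\Phi)$. Almost
everywhere $\Phi(\rr)$ depends only on the particle nearest to $\rr$. This
gives $\sum_j|\nabla_j\Phi|^2=|\nabla\Phi|^2$ and, by the Cauchy--Schwarz
inequality,
$\sum_j|\nabla_jn_\alpha|^2\le4n_\alpha\int\chi_\alpha^2|\nabla\Phi|^2$.
Consequently
\[
\sum_j\|\nabla_jG\|^2\le\left(p+\frac{p^2}{1-p}\right)
\sum_\alpha\int\chi_\alpha^2|\nabla\Phi|^2 .
\]
The mean number of down spins in $G$ is
$p\sum_\alpha\int\chi_\alpha^2\Phi^2$, and their kinetic energy is
\[
p\sum_\alpha\int|\nabla(\chi_\alpha\Phi)|^2
=p\sum_\alpha\int\chi_\alpha^2
\left(|\nabla\Phi|^2+\frac{3\pi^2}{\ell^2}\Phi^2\right).
\]

Averaging over translations of the grid replaces $\sum_\alpha\chi_\alpha^2$
by $(\ell+a)^{-3}$, except in a boundary layer of volume $O(L^2)$. By
Eqs.~(\ref{mult}) and~(\ref{Phi}), the resulting mixed state has mean
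down-spin number $\bar N_\downarrow\ge\sigma_0L^3-O(L^2)$, where
$\sigma_0=pc_0/(\ell+a)^3$. Its energy is at most
\[
E(N_\uparrow,0,L)+\mu\bar N_\downarrow+O(L^2),\qquad
\mu=\frac{2-p}{1-p}\,q^2+\frac{3\pi^2}{\ell^2}.
\]
Mixing it with $\Psi$ lowers the down-spin density to any prescribed
$\sigma<\sigma_0$ and preserves this bound. We take
$N_\uparrow=\lfloor(\rho-\sigma)L^3\rfloor$, apply Eq.~(\ref{corridor}) in
each number sector, and use the convexity of $\cE$. As $L\to\infty$ we
obtain, for small $\sigma$,
\begin{equation}
\cE(\rho-\sigma,\sigma)\le\cE(\rho-\sigma,0)+\mu\sigma .
\end{equation}

A uniform dilation preserves the hard-core conditions, so
$\cE(\rho-\sigma,0)\le(1-\sigma/\rho)^{5/3}\cE(\rho,0)$. Comparison with the
free gas gives $\cE(\rho,0)\ge\frac35\rho k_P^2$. Thus
\[
\cE(\rho,0)-\cE(\rho-\sigma,\sigma)\ge
\tfrac35\rho k_P^2\left[1-(1-\sigma/\rho)^{5/3}\right]-\mu\sigma .
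\]
Divide by $2\sigma=\rho(1-\Delta)$ and let $\sigma\to0$, then $p\to0$ and
$\ell\to\infty$. This proves Eq.~(\ref{res1}).

At low density $2q^2\simeq8\pi\rho a$, the exact leading impurity energy.
The proof also applies when only opposite spins interact. For that model the
Monte Carlo estimate of the saturation threshold is
$k_Pa\approx1.2$~\cite{Pilati}, while Eq.~(\ref{threequarters}) excludes
saturation up to $k_Pa\approx0.945$.

\medskip

We turn to high density. Our main result is that there is a numerical
constant $C$ such that, for all $0<\rho<\rho_{\rm cp}$ and all $\Delta$,
\begin{equation}
0\le e(\rho,\Delta)-e_B(\rho)\le\frac{C}{a^2}\,\delta^{3/5},
\qquad\text{and hence}\qquad W\le\frac{C}{a^2}\,\delta^{3/5}.
\label{res2}
\end{equation}
By Eq.~(\ref{order}) it suffices to treat $\Delta=1$. The idea is to make
the Bose ground state antisymmetric by means of auxiliary points attached to
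the particles. The energy cost measures how strongly these points respond
when a particle moves. In a dense packing the position of a particle can be
predicted from many others, so the response can be made weak.

From now on $a=1$, $L\ge2$ and $L^3=N(1+\delta)/\sqrt2$. The letter $C$
denotes constants independent of $N$, $L$, $\delta$ and the configuration.
We abbreviate
\[
M=\delta N+L^2 .
\]

\emph{Step 1: from bosons to fermions.}
Let ${\bf S}(\RR)=({\bf s}_1,\dots,{\bf s}_N)$ be a locally Lipschitz map on
$\Omega$ that commutes with permutations of the labels. Suppose that each
Cartesian component of ${\bf s}_j-\rr_j$ is at most $1/10$ in absolute
value. Then
\begin{equation}
E(N,0,L)\le E_B(N,L)+\frac{16\pi^2}{3}\,
\operatorname*{ess\,sup}_{\Omega}\|\partial{\bf S}/\partial\RR\|_{\rm HS}^2,
\label{transfer}
\end{equation}
where $E_B$ is the Bose ground-state energy and $\|\cdot\|_{\rm HS}^2$ is
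the sum of the squared matrix entries.

To see this, let $\varphi$ be the normalized Dirichlet ground state of a
ball of radius $1/4$, for which $\int|\nabla\varphi|^2=16\pi^2$. Introduce
auxiliary variables ${\bf Z}=({\bf z}_1,\dots,{\bf z}_N)$ and set
\[
G(\RR;{\bf Z})=\frac1{\sqrt{N!}}
\det\left[\varphi({\bf z}_i-{\bf s}_j(\RR))\right].
\]
The points ${\bf s}_j$ are at least $1-\sqrt3/5>1/2$ apart, so the orbitals
have disjoint supports. Hence $G$ is a unit vector in $L^2(d{\bf Z})$. Its
derivatives with respect to the $3N$ components of ${\bf S}$ are orthogonal,
each with squared norm $16\pi^2/3$. If $\Psi_B$ is a Bose ground state,
$\Psi_BG$ is an admissible antisymmetric function of $\RR$ for each
${\bf Z}$. Integrating the variational inequality over ${\bf Z}$ and using
Eq.~(\ref{mult}) gives Eq.~(\ref{transfer}). This trial state borrows its
auxiliary variables from shadow wave functions~\cite{Vitiello} and its
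displaced coordinates from backflow~\cite{Feynman}.

The choice ${\bf S}=\RR$ gives $e(\rho,1)-e_B\le16\pi^2$, which proves
Eq.~(\ref{res2}) for $\delta\ge1$. We assume $\delta<1$ below.

\emph{Step 2: counting defects.}
A Barlow packing is any close-packed stacking of triangular layers with unit
spacing. We use the following elementary properties. Its Delaunay cells are
regular tetrahedra and octahedra, with eight of the former and six of the
latter at each site. Each site is the centroid of its twelve neighbors, and
all other sites are at distance at least $\sqrt2$. Each Voronoi cell is cut
out by the twelve neighbors and has circumradius $1/\sqrt2$.

We measure the disorder around particle $j$ by
\[
d_j(\RR)=\min_{B}\ \max_{{\bf v}\in B,\ |{\bf v}-\rr_j|\le5}\ \min_k
|{\bf v}-\rr_k| ,
\]
where $B$ runs over all Barlow packings, in all orientations, that have a
site at $\rr_j$. We claim that for each fixed $\eta>0$ and every
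$\RR\in\Omega$,
\begin{equation}
\#\{j:\ d_j>\eta\}\le C_\eta M .
\label{defects}
\end{equation}

We use two published results. A packing is called saturated if no sphere can
be added to it.

(a) The proof of the Kepler conjecture by Hales and Ferguson gives the
following local statement (Sec.~1 of Ref.~\cite{Hales}; see also
Refs.~\cite{HalesFerguson,Revision}), here rescaled to unit diameter. Each
center ${\bf v}$ of a saturated packing has a decomposition star
$D({\bf v})$, which records the relative positions of the nearby centers
together with finitely many combinatorial markings. These stars lie in a
compact space. The volume of the Voronoi cell satisfies
\begin{equation}
{\rm vol}({\bf v})+A({\bf v})=1/\sqrt2+\Gamma(D({\bf v})).
\label{kepler}
\end{equation}
The sum of the correction $A$ over the centers in a ball of radius $r\ge1$
is at most a constant times $r^2$. The function $\Gamma$, a positive
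multiple of the deficit of Hales's score from its maximum, is continuous and
nonnegative. If $\Gamma(D)=0$, the central sphere touches twelve others in
the fcc or the hcp pattern.

(b) A nonempty packing in which every sphere has one of these two patterns
is a Barlow packing (Sec.~1.3 of Ref.~\cite{HalesBook}).

Call a center $\epsilon$-regular if it has twelve neighbors within
$\epsilon$ of one of the two patterns. By compactness in (a),
$\Gamma\ge c_\epsilon>0$ at all other centers. Repeat $\RR$ with period
$L+1$, and add spheres periodically until the packing is saturated. Let
$N'\ge N$ be the number of centers per period, and let $N_\epsilon$ of them
fail to be $\epsilon$-regular. Sum Eq.~(\ref{kepler}) over a ball, divide by
its volume, and let the radius tend to infinity. The result is
\[
N'/\sqrt2+c_\epsilon N_\epsilon\le(L+1)^3 .
\]
Therefore $N'-N$ and $N_\epsilon$ are both at most $C_\epsilon M$.

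Given $\eta$, there exist $\epsilon$ and $r$ such that $d_j\le\eta$ whenever
all centers within distance $r$ of $\rr_j$ are $\epsilon$-regular and belong
to $\RR$. Otherwise, counterexamples with $\epsilon\to0$ and $r\to\infty$,
centered at $\rr_j$, would have a locally convergent subsequence. Its limit
is a Barlow packing by (b), which contradicts $d_j>\eta$. Each added or
irregular center lies within distance $r$ of boundedly many particles, and
only $O(L^2)$ particles lie within distance $r$ of the walls. This proves
Eq.~(\ref{defects}).

\emph{Step 3: the distortion away from defects.}
We now fix a sufficiently small numerical value of $\eta<1/20$. Call two
particles bonded if their distance is less than $6/5$. Let $K$ be the
Laplacian of this graph and $Q$ its quadratic form,
\[
(Ku)_j=\sum_{k\text{ bonded to }j}(u_j-u_k),\qquad
Q(u)=\sum_{\text{bonds }jk}(u_j-u_k)^2 .
\]
The hard core bounds the number of bonds per particle. With
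$\cG=\{j:d_j<\eta\}$, we claim that
\begin{equation}
\sum_{j\in\cG}|(K\RR)_j|\le CM .
\label{strain}
\end{equation}

Suppose $d_j\le\eta$, and choose a minimizing packing $B_j$. Each of its
sites within distance $5$ of $\rr_j$ is matched to a unique particle within
distance $\eta$. Every particle within distance $4$ of $\rr_j$ is matched,
because it lies within $1/\sqrt2$ of a site and $1/\sqrt2+\eta<1$. The bonds
between matched particles are exactly the unit bonds of $B_j$. The fourteen
Delaunay cells of $B_j$ at $\rr_j$ thus give slightly deformed tetrahedra
and octahedra with particles as vertices. We call these \emph{tiles}, and
collect them for all such $j$.

Distinct tiles have disjoint interiors. Indeed, if a tile meets a tile at
$j$, its vertices are within distance $4$ of $\rr_j$. They are matched to
sites of $B_j$ that form a nearly regular tetrahedron or octahedron. There
are only finitely many Barlow patches of radius $5$ up to congruence, so for
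small $\eta$ this figure is exactly regular. Its circumscribed ball has no
room for another site, so it is a Delaunay cell of $B_j$. Two distinct
Delaunay cells are separated by a plane that contains their common vertices
and no others. The common vertices are at most three and are affinely
independent, so such a plane still exists after a small deformation.

For a tile $c$, let $w_c\ge0$ be the sum over its edges of the length minus
one. The regular tetrahedron and octahedron are infinitesimally rigid, and
each has $3n-6$ edges for $n$ vertices. Their edge lengths are therefore
smooth local coordinates for their shapes. At the regular shape the
derivatives of the volume with respect to the edge lengths are equal by
symmetry, and positive by dilation. For small $\eta$ it follows that $c$ is
within $Cw_c$ of a regular figure and that
\[
{\rm vol}(c)\ge v_c+\gamma w_c .
\]
Here $\gamma>0$ is a constant, and $v_c$ equals $\sqrt2/12$ for a
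tetrahedron and $\sqrt2/3$ for an octahedron.

Share each $v_c$ equally among the vertices of $c$. A particle with
$d_j\le\eta$ then receives at least $8\sqrt2/48+6\sqrt2/18=1/\sqrt2$. All
tiles lie in $\Lambda$, so
\[
L^3\ge\frac{N-\#\{j:d_j>\eta\}}{\sqrt2}+\gamma\sum_cw_c .
\]
By Eq.~(\ref{defects}), $\sum_cw_c\le CM$.

The fourteen tiles at $j$ are connected through triangular faces. If $c$ and
$c'$ share a face, the rigid motions that fit their ideal cells to them
agree on that face up to $C(w_c+w_{c'})$. They therefore agree to the same
order on all fourteen cells. So $j$ and its twelve neighbors lie within
$C\sum_{c\ni j}w_c$ of an ideal pattern, for which $(K\RR)_j=0$. Summing
over $j$ proves Eq.~(\ref{strain}).

\emph{Step 4: a resolvent bound.}
For $\cF\subset\cG$, let $K_\cF$ be the submatrix of $K$ with indices in
$\cF$. We claim that for every $\kappa>0$,
\begin{equation}
\kappa^2\,{\rm Tr}\,(K_\cF+\kappa)^{-2}\le CN\kappa^{3/2}.
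\label{resolvent}
\end{equation}
Let $u$ vanish outside $\cG$. Define $\tilde u$ on the grid
$\frac14\mathbb Z^3$ by the value of $u$ at the nearest particle, breaking
ties arbitrarily. For small $\eta$, the Voronoi cell of $j\in\cG$ contains
the ball of radius $1/2$ about $\rr_j$ and lies in the ball of radius $3/4$.
Hence $u$ and $\tilde u$ have comparable $\ell^1$ norms and comparable
$\ell^2$ norms.

If adjacent grid points are assigned to $j\in\cG$ and to $k$, then
$r_{jk}\le2$. The two particles are joined by a path of boundedly many
bonds, since in $B_j$ one can always step to a neighbor closer to $\rr_j$.
Each bond serves boundedly many grid edges, so the nearest-neighbor
Dirichlet form of $\tilde u$ is at most $CQ(u)$. The Nash inequality on
$\mathbb Z^3$ now gives
\[
\|u\|_2^{10/3}\le C\,Q(u)\,\|u\|_1^{4/3}.
\]
For a symmetric, positivity-preserving semigroup that contracts $\ell^1$,
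this inequality bounds the kernel by $Ct^{-3/2}$~\cite{Nash,CKS}. Thus
$(e^{-tK_\cF})_{jj}\le Ct^{-3/2}$. Equation~(\ref{resolvent}) follows from
$(K_\cF+\kappa)^{-2}=\int_0^\infty t\,e^{-t(K_\cF+\kappa)}dt$.

\emph{Step 5: the auxiliary points.}
Let
\[
\theta_j=\tfrac1{10}\min\{1,\max(0,2-2d_j/\eta)\}.
\]
This function is positive exactly for $j\in\cG$. It equals $1/10$ outside
the set $\cI=\{j:d_j>\eta/2\}$, and $|\cI|\le CM$ by Eq.~(\ref{defects}). It
is Lipschitz in $\RR$, with bounded derivatives that vanish for particles
farther than $6$ from $\rr_j$.

We treat the three Cartesian directions separately. Let $r\in\mathbb R^N$ be
the particle coordinates in one direction. For $0<\kappa\le1$, define the
corresponding coordinates $s\in\mathbb R^N$ of ${\bf S}$ as the minimizer of
\begin{equation}
Q(s)+\kappa\sum_j(s_j-r_j)^2\qquad\text{subject to}\qquad
|s_j-r_j|\le\theta_j .
\label{obstacle}
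\end{equation}
The minimizer is unique, so ${\bf S}$ commutes with permutations.

The map is also locally Lipschitz. Near a given configuration, a particle
with $d_j>\eta$ keeps $s_j=r_j$, and a particle with $d_j\le\eta$ keeps its
twelve bonds. Bonds between two particles of the first kind do not affect
the minimizer. Locally, then, Eq.~(\ref{obstacle}) is a strictly convex
quadratic problem with a fixed matrix. Its solution is continuous and
piecewise linear in $(r,\theta)$. Hence Step~1 applies.

Put $u=s-r$. Let $\cF=\{j:|u_j|<\theta_j\}\subset\cG$ be the set where the
constraint is inactive, and let $\cA$ be its complement. We first bound the
influence of $\cA$. If $u_j\ne0$, then $j\in\cG$, and moving $u_j$ toward
zero cannot lower Eq.~(\ref{obstacle}). Therefore
${\rm sgn}(u_j)[(K+\kappa)u+Kr]_j\le0$, and also
$(K|u|)_j\le{\rm sgn}(u_j)(Ku)_j$. If $u_j=0$, then $(K|u|)_j\le0$. So,
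entry by entry,
\[
(K+\kappa)|u|\le|Kr|\,1_\cG,\qquad (K+\kappa)1_\cI\le C_1\,1_\cI ,
\]
where $1_\cG$ and $1_\cI$ are indicator functions and $C_1-1$ bounds the
number of bonds per particle. The matrix $(K+\kappa)^{-1}$ has nonnegative
entries and column sums $1/\kappa$. The vector
\[
v=(K+\kappa)^{-1}\left(10\,|Kr|\,1_\cG+C_1\,1_\cI\right)
\]
thus satisfies $v\ge10|u|+1_\cI$. With Eq.~(\ref{strain}) this gives
\begin{equation}
v\ge1\ \text{on }\cA,\qquad |\cA|\le\sum_jv_j\le CM/\kappa .
\label{v}
\end{equation}

On $\cF$ the minimizer obeys $(K+\kappa)s=\kappa r$. Writing
$T=(K_\cF+\kappa)^{-1}$ and $\Pi=-TK_{\cF\cA}$, we have
\begin{equation}
s_\cF=\kappa T\,r_\cF+\Pi\,s_\cA,\qquad
s_j=r_j\pm\theta_j\quad(j\in\cA).
\label{solution}
\end{equation}
The entries of $T$ and $\Pi$ are nonnegative. Hence any vector $g$ with
$(K+\kappa)g\ge0$ satisfies $\Pi g_\cA\le g_\cF$. Taking $g=1$ and $g=v$
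shows that the $i$th row sum of $\Pi$ is at most $\min(1,v_i)$. By
Eq.~(\ref{v}),
\begin{equation}
\|\Pi\|_{\rm HS}^2\le\sum_iv_i\le CM/\kappa .
\label{Pi}
\end{equation}

The domain $\Omega$ splits into finitely many measurable sets on which the
graph, the set $\cF$ and the signs in Eq.~(\ref{solution}) are fixed.
Locally Lipschitz functions that agree on such a set have equal derivatives
almost everywhere on it. We may therefore differentiate
Eq.~(\ref{solution}) with $T$ and $\Pi$ held fixed. The matrix
$J=\partial s_\cA/\partial\RR$ has bounded entries, and boundedly many of
them are nonzero in each row and column. Its operator norm is thus at most
$C$, and $\|J\|_{\rm HS}^2\le C|\cA|$.
Equations~(\ref{resolvent}), (\ref{v}) and~(\ref{Pi}) give
\[
\|\partial s/\partial\RR\|_{\rm HS}^2
\le2\kappa^2\,{\rm Tr}\,T^2+2\|\Pi J\|_{\rm HS}^2+\|J\|_{\rm HS}^2
\le C\left(N\kappa^{3/2}+M/\kappa\right).
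\]
We add the three directions, insert the sum in Eq.~(\ref{transfer}), and
take the thermodynamic limit, in which $M/N\to\delta$. The result is
\[
e(\rho,1)-e_B(\rho)\le C\left(\kappa^{3/2}+\delta/\kappa\right).
\]
The choice $\kappa=\delta^{2/5}$ completes the proof of Eq.~(\ref{res2}).

\medskip

The magnetic response follows at once. Comparing the equilibrium state in a
field $h$ with the polarized state gives $h[1-\Delta(h)]\le W$. Restoring
$a$,
\begin{equation}
\Delta(h)\ge1-\frac{C\,\delta^{3/5}}{a^2h}.
\label{field}
\end{equation}
Thus $\Delta(h)\to1$ at close packing for every fixed $h>0$. At
$h=2C\delta^{3/5}/a^2$ the polarization is already at least $1/2$, so the
ratio $\Delta(h)/h$ at that field diverges at least as fast as
$\delta^{-3/5}$.

For comparison, the third-order expansions quoted in Ref.~\cite{Arias}, each
evaluated at its own Fermi momentum, give
\[
W/k_F^2\approx0.352-0.212x-0.111x^2+0.173x^3 .
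\]
This expression is always positive, in line with the absence of a transition
in Ref.~\cite{Pera}, and it grows to about $5.5$ at $x_{\rm cp}$.
Equation~(\ref{res2}) shows that the exact ratio tends to zero there.

\section{Summary and Conclusions}

We have bounded the exact polarization energy of the hard-sphere Fermi gas
at both ends of its density range. It is strictly positive for
$k_Fa\le3/4$, and it vanishes at least as fast as $\delta^{3/5}$ as
$k_Fa$ approaches its close-packing value $3.47$. The closing of the gap
between the polarized and unpolarized energies, found within FHNC theory in
Ref.~\cite{Arias}, is therefore a property of the exact model, at the latest
in that limit. The proof also shows that the Fermi and Bose energies per
particle differ by a vanishing amount at close packing. This is stronger
than the equality of their leading poles assumed in Ref.~\cite{Solis}.

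Two limitations remain. The constant in Eq.~(\ref{res2}) comes from a
compactness argument and has not been evaluated, so that bound gives no
numerical information near $k_Fa=1.8$. Moreover, $W\to0$ does not imply
spontaneous magnetization at any density below close packing. Deciding that
question would require control of the competition between even and odd
exchanges~\cite{Thouless,Roger}, which our bounds do not provide.

\end{document}
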